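\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\cd}{\mathrm{cd}_{\Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\begin{abstract}
Castellano, Marchionna and Weigel proved that a compactly generated
$\CO$-bounded totally disconnected locally compact group of rational
discrete cohomological dimension at most one is the fundamental group of a
finite graph of profinite groups. We give a short elementary proof, which
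builds the tree directly from an equivariant splitting of the boundary map
of a Cayley--Abels graph. It uses no operator algebras, no theorem on ends
and no accessibility argument. It also shows that neither $\CO$-boundedness
nor unimodularity is needed.
\end{abstract}

\title[T.d.l.c.~groups of cohomological dimension one]{A short proof of the
Stallings--Swan theorem for compactly generated totally disconnected locally
compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{s:intro}

Groups of cohomological dimension one are free, by the work of
J.~R.~Stallings~\cite{Sta} and R.~G.~Swan~\cite{Swa}. With rational
coefficients torsion is allowed, and M.~J.~Dunwoody~\cite{Dun} showed that
the groups of dimension at most one are then the fundamental groups of
graphs of finite groups.

For a totally disconnected locally compact (t.d.l.c.)~group $G$, the
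corresponding invariant is the rational discrete cohomological dimension
$\cd(G)$ of \cite{CW}. One calls $G$ \emph{$\CO$-bounded} if the Haar
measures of its compact open subgroups have a finite upper bound. The
purpose of this note is to give a simple proof of the following result.

\begin{thmA}[{I.~Castellano, B.~Marchionna, T.~Weigel
\cite[Theorem~B]{CMW}}]
The following conditions on a compactly generated t.d.l.c.~group $G$ are
equivalent:
\begin{itemize}
\item[(i)] $G$ is $\CO$-bounded and $\cd(G)\leq 1$;
\item[(ii)] $G$ is unimodular and isomorphic to the fundamental group of a
finite graph of profinite groups.
\end{itemize}
\end{thmA}

The proof in \cite{CMW} splits $G$ repeatedly by means of H.~Abels' version
of the ends theorem~\cite{Abe}, and the difficulty is to show that the
process stops. Following P.~A.~Linnell~\cite{Lin}, this is done by
estimating a trace on a von Neumann algebra, which controls the
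Euler--Poincar\'e characteristics of the vertex groups. Earlier,
Castellano~\cite[Theorem~B]{Cas} had obtained the same decomposition for
compactly presented groups from an accessibility theorem.

We construct the whole tree in one step. Haar measure plays no part in the
construction, so it proves more.

\begin{thmB}
A compactly generated t.d.l.c.~group $G$ satisfies $\cd(G)\leq 1$ if and
only if it is isomorphic to the fundamental group of a finite graph of
profinite groups.
\end{thmB}

Theorem~A follows from this in a few lines (cf.~\S\ref{ss:CO}). So does a
positive answer to \cite[Question~D]{CMW}.

\begin{corC}
If $G$ is a t.d.l.c.~group with $\cd(G)\leq 1$, then every compactly
generated closed subgroup of $G$ is compactly presented.
\end{corC}

The idea is as follows. If $\cd(G)\leq1$, the boundary map of a
Cayley--Abels graph has an equivariant section $s$, defined on its image.
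The chain $s(y-x)$ contains a path from $x$ to $y$, so it visits at least
$d(x,y)$ vertices. On the other hand, the relation ``$s(y-x)$ avoids $z$''
partitions the graph into finitely many cuts, for each vertex $z$. We
express these cuts by means of non-crossing ones, which are the edges of a
tree. Every vertex visited by $s(y-x)$ then accounts for an edge of the tree
between $x$ and $y$, with bounded multiplicity. Hence the action on the tree
is proper.

The combinatorial tools are not new. Extracting cuts from a projective
augmentation ideal, and trees from non-crossing cuts, goes back to
\cite{Sta,Dun}. That cuts are generated by an invariant non-crossing family
is due to W.~Dicks and Dunwoody \cite[Theorem~II.2.20]{DD}. Our route to it
uses a variant of G.~M.~Bergman's norm~\cite{Ber}, in the manner of
B.~H.~Bowditch and Dunwoody (cf.~\cite{Bow}). Dicks~\cite{Dic} used their
result to reprove the Almost Stability Theorem, and through it the
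Stallings--Swan theorem for discrete groups. We prove all that we need from
this theory, with a short limit argument in place of Bergman's well-ordering
theorem.

Our use of the section is closest in spirit to a theorem of
A.~Margolis~\cite{Mar}: the quasi-geodesic spaces of coarse cohomological
dimension one are the unbounded quasi-trees. B.~Kr\"on and
R.~G.~M\"oller \cite[Theorem~3.28]{KM} decompose the t.d.l.c.~groups whose
Cayley--Abels graphs are quasi-trees. These two results suggest another
route to Theorem~B, through the bottleneck criterion for quasi-trees and the
theory of thin ends. The counting argument in Theorem~\ref{thm:main}, which
is the contribution of this note, needs neither.

\subsection*{Organisation}
Section~\ref{s:prelim} states the two standard facts that the proofs of
Theorems~A and~B take from the literature. Section~\ref{s:cuts} treats cuts
and the associated trees. The results above are proved in
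Section~\ref{s:main}.

\subsection*{Conventions}
Isomorphisms of topological groups are homeomorphisms. A graph of profinite
groups is connected, and its edge monomorphisms are continuous and open. Its
fundamental group carries the group topology in which the vertex groups,
with their given topologies, are open subgroups.

\section{Rational discrete cohomology and graphs}\label{s:prelim}

Let $G$ be a t.d.l.c.~group. A $\Q[G]$-module is \emph{discrete} if each of
its elements has an open stabiliser. Discrete modules form an abelian
category with enough projectives, and $\cd(G)$ is the projective dimension
of the trivial module $\Q$ in this category. Permutation modules with
compact open stabilisers are projective (cf.~\cite[Proposition~3.2 and
Lemma~3.6]{CW}). Schanuel's lemma therefore gives the following.

\begin{fact}\label{fact:cd}
Let $\Omega$ be a non-empty $G$-set with compact open stabilisers. Then
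$\cd(G)\leq1$ if and only if the kernel of the augmentation
$\Q[\Omega]\to\Q$ is a projective discrete module.
\end{fact}

The second fact is the structure theorem of Bass--Serre theory
\cite[\S I.5]{Ser}. The abstract isomorphism which that theorem provides is
a homeomorphism here, since it identifies the vertex groups with open
subgroups.

\begin{fact}\label{fact:BS}
The group $G$ is isomorphic to the fundamental group of a finite graph of
profinite groups if and only if it acts on a tree without inversions, with
compact open vertex stabilisers and with finite quotient graph.
\end{fact}

Suppose that $G$ is compactly generated. Choose a compact open subgroup $U$
and a compact symmetric generating set $\Sigma=U\Sigma U$. Join distinct
cosets $gU$ and $hU$ by an edge if $g^{-1}h\in\Sigma$. The result is a
\emph{Cayley--Abels graph} $X$: a connected, locally finite graph on whose
vertex set $V=G/U$ the group $G$ acts transitively with compact open
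stabilisers. We write $o$ for the vertex $U$, $d$ for the path metric, and
$B(x,r)$ for the closed ball in $V$ of radius $r$ about $x$. Balls are
finite, and $V$ is countable.

\section{Cuts and trees}\label{s:cuts}

Throughout this section $G$ is compactly generated and $X$ is as above.

\subsection{Thin cuts}
For $A\subseteq V$, let $A^c=V\setminus A$ and let $\delta A$ be the set of
edges with exactly one endpoint in $A$. One has
$\delta(A\sd B)=\delta A\sd\delta B$. As $X$ is connected, $\delta A$
determines the pair $\{A,A^c\}$.

We call $A$ a \emph{cut} if $\delta A$ is finite. Cuts form a Boolean
algebra. Boolean combinations are always finite, and $\emptyset$ and $V$
count as Boolean combinations of any family. Two cuts $A,B$ \emph{cross} if
their four \emph{corners} $A\cap B$, $A\setminus B$, $B\setminus A$ and
$A^c\cap B^c$ are all non-empty.

For a cut $A$ and $n\geq1$, put
\[
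w_n(A)=|\{(x,y)\in A\times A^c\mid d(x,y)=n\}|.
\]
This number is finite, since both points of such a pair lie within distance
$n$ of an edge in $\delta A$. The \emph{weight} of $A$ is the sequence
$w(A)=(w_1(A),w_2(A),\ldots)$. We order integer sequences lexicographically;
this is a total order compatible with addition. Note that
$w_1(A)=|\delta A|$, and that $w(gA)=w(A^c)=w(A)$ for $g\in G$.

\begin{defn}
A cut is \emph{thin} if it is not a Boolean combination of cuts of strictly
smaller weight.
\end{defn}

Translates and complements of thin cuts are thin, and a thin cut $A$ has
$\delta A\neq\emptyset$.

\begin{lem}\label{lem:cross}
Thin cuts do not cross.
\end{lem}

\begin{proof}
Suppose that the thin cuts $A$ and $B$ cross. Passing to complements if
necessary, assume that $A\cap B$ is a corner of least weight. Then
$w(A\setminus B)\geq w(A)$, for otherwise $A=(A\cap B)\cup(A\setminus B)$
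would be a union of two cuts of smaller weight. Likewise
$w(B\setminus A)\geq w(B)$. However, sorting pairs of vertices by the
corners in which they lie gives
\[
w_n(A)+w_n(B)=w_n(A\setminus B)+w_n(B\setminus A)+2p_n,
\]
where $p_n$ counts the pairs in $(A\cap B)\times(A^c\cap B^c)$ at distance
$n$. These two corners are non-empty, so some $p_n$ is positive. Thus
$w(A)+w(B)>w(A\setminus B)+w(B\setminus A)$, a contradiction.
\end{proof}

\begin{lem}\label{lem:gen}
Every cut is a Boolean combination of thin cuts.
\end{lem}

\begin{proof}
Call a cut \emph{bad} if it is not such a combination. Suppose that bad cuts
exist, and choose one, $A_1$, with $k=|\delta A_1|$ least; then $k\geq1$. A
bad cut is not thin, so it is a Boolean combination of cuts of smaller
weight, one of which must be bad. Hence there are bad cuts $A_i$ with
$w(A_1)>w(A_2)>\cdots$. They all have $|\delta A_i|=k$, and the sets
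$\delta A_i$ are pairwise distinct because the weights are.

After translating each $A_i$, we may assume that $\delta A_i$ contains an
edge at $o$. After passing to a subsequence, we may assume that this edge is
independent of $i$ and that the indicator functions of the $A_i$ converge
pointwise to that of a set $A$. An edge lies in $\delta A$ exactly when it
lies in $\delta A_i$ for all large $i$. So $1\leq|\delta A|\leq k$, and
$\delta A\subsetneq\delta A_i$ for some $i$. Now both $\delta A$ and
$\delta(A\sd A_i)=\delta A_i\setminus\delta A$ have fewer than $k$ elements.
Therefore neither $A$ nor $A\sd A_i$ is bad, and so their symmetric
difference $A_i$ is not bad, a contradiction.
\end{proof}

\subsection{The tree of a family of thin cuts}
The next construction is Dunwoody's structure tree \cite[\S2]{Dun}.

\begin{prop}\label{prop:tree}
Let $\cN$ be a union of finitely many $G$-orbits of thin cuts which is
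closed under complements, and put $\nu(x)=\{A\in\cN\mid x\in A\}$ for
$x\in V$. Then $G$ acts, with open vertex stabilisers and finitely many
orbits of edges, on a tree $T$ whose vertex set contains $\nu(V)$
equivariantly, and
\[
d_T(\nu(x),\nu(y))=|\nu(x)\setminus\nu(y)|\qquad\text{for all }x,y\in V.
\]
\end{prop}

\begin{proof}
The sets $\delta A$, $A\in\cN$, have bounded diameter, so each edge of $X$
lies in $\delta A$ for only finitely many $A\in\cN$. Looking at a path from
$x$ to $y$, one sees that $\nu(x)\setminus\nu(y)$ is finite.

Take as vertices of $T$ the subsets $t\subseteq\cN$ such that
\begin{itemize}
\item $t$ contains exactly one of $A$ and $A^c$, for each $A\in\cN$;
\item no two members of $t$ are disjoint;
\item $t\setminus\nu(o)$ is finite.
\end{itemize}
Each $\nu(x)$ is a vertex, $G$ permutes the vertices, and
$g\nu(x)=\nu(gx)$. The function $|t\setminus t'|$ is a $G$-invariant metric
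on the vertices. Join $t$ to $t'$ if $t\setminus t'$ consists of a single
cut $A$, and call $A$ the \emph{label} of the oriented edge $(t,t')$.

Given vertices $t\neq t'$, let $A\in t\setminus t'$ be minimal under
inclusion. Replacing $A$ by $A^c$ in $t$ gives a vertex. Indeed, a member of
$t\setminus\{A\}$ disjoint from $A^c$ would be a proper subset of $A$, and
would lie outside $t'$ because $A^c\in t'$. By induction, $T$ is connected
and $d_T(t,t')=|t\setminus t'|$.

Let $(t,t')$ have label $A$, and let $B\in\cN\setminus\{A,A^c\}$. Whichever
of $B,B^c$ lies in $t$ also lies in $t'$, so it meets both $A$ and $A^c$. By
Lemma~\ref{lem:cross}, at most one of $B,B^c$ has this property. Thus an
oriented edge is determined by its label. A closed path which traverses the
edge labelled $A$ must also traverse the edge labelled $A^c$, which is its
reverse. Hence $T$ has no cycles.

It also follows that there are finitely many orbits of edges, and that the
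edge labelled $A$ is fixed by the stabiliser of $A$. This stabiliser is
open, since it contains every element fixing the endpoints of all the edges
in $\delta A$. So vertex stabilisers are open; this is trivial if $T$ has no
edges.
\end{proof}

\section{Groups of rational discrete cohomological dimension
one}\label{s:main}

\subsection{A proper action on a tree}

\begin{thm}\label{thm:main}
Let $G$ be a compactly generated t.d.l.c.~group with $\cd(G)\leq1$. Then $G$
acts on a tree with compact open vertex stabilisers and finitely many orbits
of edges.
\end{thm}

\begin{proof}
Let $E$ be the set of ordered pairs of adjacent vertices of $X$, and define
$\partial\colon\Q[E]\to\Q[V]$ by $\partial(x,y)=y-x$. As $X$ is connected,
the image of $\partial$ is the kernel $N$ of the augmentation. By
Fact~\ref{fact:cd}, there is a $\Q[G]$-linear map $s\colon N\to\Q[E]$ with
$\partial s=\mathrm{id}_N$.

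For $x,y\in V$, let $S(x,y)$ be the finite set of endpoints of the edges
which occur in $s(y-x)$ with non-zero coefficient. Then
$gS(x,y)=S(gx,gy)$ for $g\in G$. Moreover,
\begin{equation}\label{eq:lower}
d(x,y)\leq|S(x,y)|.
\end{equation}
To see this, let $C$ be the set of vertices that can be reached from $x$
along edges occurring in $s(y-x)$, traversed in either direction. For each
edge $e$ occurring in $s(y-x)$, the coefficients of $\partial e$ sum to zero
over $C$. The same then holds for $\partial s(y-x)=y-x$, so $y\in C$. Thus,
if $x\neq y$, the set $S(x,y)$ contains all vertices of a path from $x$ to
$y$.

Write $x\sim y$ if $o\notin S(x,y)$. This is an equivalence relation on $V$,
because $s$ is linear. Since $G$ has finitely many orbits on $E$, there is
$R$ such that $S(x,y)\subseteq B(x,R)$ for all $(x,y)\in E$. So an edge
$(x,y)$ with $x\not\sim y$ has $x\in B(o,R)$, and there are only finitely
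many such edges. As $X$ is connected, $\sim$ has finitely many classes, and
each of them is a cut.

By Lemma~\ref{lem:gen}, there is a finite set $\cF$ of thin cuts, closed
under complements, such that every class is a Boolean combination of members
of $\cF$. Let $T$ and $\nu$ be given by Proposition~\ref{prop:tree} for
$\cN=G\cF$. Choose $r$ such that $B(o,r)$ contains the endpoints of all
edges in $\delta A$ for all $A\in\cF$, and put $M=|B(o,r)|$.

Fix $x,y\in V$. For each $z\in S(x,y)$, pick $g\in G$ with $z=go$. Then
$g^{-1}x\not\sim g^{-1}y$, so some $A\in\cF$ contains $g^{-1}x$ but not
$g^{-1}y$. The cut $A_z=gA$ belongs to $\nu(x)\setminus\nu(y)$, and $z$ lies
within distance $r$ of every endpoint of every edge in the non-empty set
$\delta A_z$. Hence each fibre of the map $z\mapsto A_z$ has at most $M$
elements. Together with \eqref{eq:lower}, this gives
\[
d(x,y)\leq|S(x,y)|\leq M\,|\nu(x)\setminus\nu(y)|=M\,d_T(\nu(x),\nu(y)).
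\]

Finally, if $g\in G$ fixes a vertex $t$ of $T$, then
\[
d(o,go)\leq M\,d_T(\nu(o),g\nu(o))\leq 2M\,d_T(\nu(o),t).
\]
So the stabiliser of $t$ is contained in finitely many cosets of $U$. It is
an open subgroup, hence closed, and therefore compact.
\end{proof}

\begin{proof}[Proof of Theorem~B]
If $\cd(G)\leq1$, take the tree of Theorem~\ref{thm:main} and subdivide each
edge once to remove inversions. The stabiliser of a new vertex contains the
stabiliser of an oriented edge with index at most two, so it is compact and
open. Now apply Fact~\ref{fact:BS}.

Conversely, let $G$ act on a tree as in Fact~\ref{fact:BS}, with vertex set
$\Omega$. The boundary map identifies the kernel of $\Q[\Omega]\to\Q$ with
the permutation module on the edges, oriented $G$-invariantly. This module
is projective, so $\cd(G)\leq1$ by Fact~\ref{fact:cd}.
\end{proof}

\subsection{$\CO$-bounded groups and coherence}\label{ss:CO}

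\begin{proof}[Proof of Theorem~A]
Let $\mu$ be a left Haar measure on $G$ and $\Delta$ the modular function.

Assume (i). For $g\in G$, the numbers
$\mu(g^{-n}Ug^{n})=\Delta(g)^n\mu(U)$, $n\in\Z$, are bounded. So
$\Delta(g)=1$ and $G$ is unimodular. Theorem~B gives the decomposition.

Assume (ii). Then $\cd(G)\leq1$ by Theorem~B. A compact subgroup has finite
orbits on the tree of Fact~\ref{fact:BS}, so it fixes a vertex. The vertex
stabilisers are compact and fall into finitely many conjugacy classes, and
conjugation preserves $\mu$. Hence $G$ is $\CO$-bounded.
\end{proof}

\begin{proof}[Proof of Corollary~C]
A closed subgroup $H$ of $G$ satisfies $\cd(H)\leq\cd(G)$
\cite[Proposition~3.7(c)]{CW}. If $H$ is compactly generated, then by
Theorem~B it is the fundamental group of a finite graph of profinite groups.
Its standard presentation has a compact set of generators, namely the vertex
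groups and finitely many stable letters, and relators of length at most
four.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe}
H.~Abels, \emph{Specker-Kompaktifizierungen von lokal kompakten
topologischen Gruppen}, Math. Z. \textbf{135} (1973/74), 325--361.

\bibitem{Ber}
G.~M.~Bergman, \emph{On groups acting on locally finite graphs}, Ann. of
Math. (2) \textbf{88} (1968), 335--340.

\bibitem{Bow}
B.~H.~Bowditch, \emph{Groups acting on Cantor sets and the end structure of
graphs}, Pacific J. Math. \textbf{207} (2002), 31--60.

\bibitem{Cas}
I.~Castellano, \emph{Rational discrete first degree cohomology for totally
disconnected locally compact groups}, Math. Proc. Cambridge Philos. Soc.
\textbf{168} (2020), 361--377.

\bibitem{CMW}
I.~Castellano, B.~Marchionna and T.~Weigel, \emph{Unimodular totally
disconnected locally compact groups of rational discrete cohomological
dimension one}, Math. Ann. \textbf{392} (2025), 933--964; arXiv:2201.10847.

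\bibitem{CW}
I.~Castellano and Th.~Weigel, \emph{Rational discrete cohomology for totally
disconnected locally compact groups}, J. Algebra \textbf{453} (2016),
101--159.

\bibitem{Dic}
W.~Dicks, \emph{An improved proof of the Almost Stability Theorem},
arXiv:1811.00913 (2018).

\bibitem{DD}
W.~Dicks and M.~J.~Dunwoody, \emph{Groups acting on graphs}, Cambridge Stud.
Adv. Math., vol.~17, Cambridge University Press, 1989.

\bibitem{Dun}
M.~J.~Dunwoody, \emph{Accessibility and groups of cohomological dimension
one}, Proc. London Math. Soc. (3) \textbf{38} (1979), 193--215.

\bibitem{KM}
B.~Kr\"on and R.~G.~M\"oller, \emph{Analogues of Cayley graphs for
topological groups}, Math. Z. \textbf{258} (2008), 637--675.

\bibitem{Lin}
P.~A.~Linnell, \emph{On accessibility of groups}, J. Pure Appl. Algebra
\textbf{30} (1983), 39--46.

\bibitem{Mar}
A.~Margolis, \emph{Coarse homological invariants of metric spaces},
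arXiv:2411.04745 (2024).

\bibitem{Ser}
J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sta}
J.~R.~Stallings, \emph{On torsion-free groups with infinitely many ends},
Ann. of Math. (2) \textbf{88} (1968), 312--334.

\bibitem{Swa}
R.~G.~Swan, \emph{Groups of cohomological dimension one}, J. Algebra
\textbf{12} (1969), 585--610.

\end{thebibliography}

\end{document}
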